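\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inn}{\mathrm{int}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title[An elementary proof of Popov's criterion]{Faithful actions\\
of automorphism groups of free groups:\\
an elementary proof of Popov's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an algebraic group, $R$ a finite group of its automorphisms, and
$n\geqslant 2$. V.\,L.\,Popov proved that $\Aut(F_n)$ acts faithfully on
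$\Hom(F_n,G)\git R$ exactly when the identity component of $G$ is nonsolvable.
We give a short proof of this criterion, for all $G$ and in all
characteristics, that uses neither Borel's theorem on word maps nor the
structure theory of algebraic groups. The group $R$ is dealt with by a
commutator computation. The main step is to evaluate a group law at limits of
pairs $(g,g^{-1})$ of linear operators that have the least possible rank.
\end{abstract}

\maketitle

\renewcommand\thesubsection{\arabic{subsection}}

\subsection{Introduction}

Varieties of representations of a free group $F_n$ are a natural source of
algebraic varieties with large automorphism groups. This paper is about the
criterion that tells when such a variety carries a faithful action of
$\Aut(F_n)$.

We work over an algebraically closed field $k$ of any characteristic. Let us
recall the setting. For a group $G$, put
\[
X:=\Hom(F_n,G).
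\]
The group $\Aut(F_n)\times\Aut(G)$ acts on $X$ by the rule
$(\sigma,\gamma)\cdot x=\gamma\circ x\circ\sigma^{-1}$. Hence, for every
subgroup $R$ of $\Aut(G)$, the group $\Aut(F_n)$ acts on the set $X/R$ of
$R$-orbits. If $G$ is algebraic and $R$ is finite, then $X\cong G^n$ is a
variety, and $X/R$ is the set of points of the quotient variety $X\git R$ (see
Section~\ref{conv}). The criterion reads as follows.

\begin{theorem}[{Popov \cite[Thm.\,1.1]{Po22}}]\label{main}
Suppose that $n\geqslant 2$, that $G$ is an arbitrary algebraic group
\textup(possibly disconnected, possibly nonaffine\textup), and that
$R\subseteq\Aut(G)$ is a finite subgroup. Then, for $X=\Hom(F_n,G)$, these two
conditions are equivalent:
\begin{enumerate}[\hskip 4mm\rm(a)]
\item $\Aut(F_n)$ acts faithfully on $X\git R$;
\item the identity component $G^0$ of $G$ is not solvable.
\end{enumerate}
\end{theorem}

Call an element $w\neq e$ of $F_n$ a {\it law} of $G$ if $x(w)=e$ for all
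$x\in X$. For trivial $R$, it is observed in \cite{Po22} that (a) amounts to the
absence of laws. Laws are then ruled out by means of Chevalley's structure
theorem, passage to the quotient by the radical, and Borel's theorem
\cite[Thm.\,B]{Bo83} that nontrivial word maps of connected semisimple groups
are dominant. A second argument, involving irreducible components, power maps,
and torsion in tori, takes care of nontrivial $R$.

We replace both arguments. First, (a) amounts to the absence of laws for every
finite $R$ and every abstract group $G$; this takes a few lines
(Proposition~\ref{crit}). Second, we give a direct proof of the following form
of the Lie--Kolchin theorem, in which solvability is weakened to the existence
of a law.

\begin{theorem}\label{LK}
If a connected algebraic group has a law, then each of its irreducible rational
representations is one-dimensional.
\end{theorem}

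The statement of Theorem~\ref{LK} is not new: it follows from the Lie--Kolchin
theorem and Platonov's theorem that a linear group with a law is virtually
solvable (\cite{Pl67}; see also \cite[Chap.\,10]{We73}). What we contribute is
the proof. The usual route to this statement is a reduction to $\SL_2$, which
is quick only after the structure theory of reductive groups has been
developed. The route through the Tits alternative \cite{Ti72} can avoid that
theory (see \cite{Wr09}), but needs local fields, exterior powers, and
contraction estimates. Our proof needs none of these, nor the Lie--Kolchin
theorem. Apart from linear algebra, it rests on two facts: finitely many
nonempty open subsets of an irreducible variety have a common point, and a
regular function on an irreducible projective variety is constant.

Several ideas are borrowed. The general scheme is the ping-pong of Tits
\cite{Ti72}. Putting the letters of a word in general position by two-sided
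translations belongs to Tomanov's method for identities with constants
\cite{To85}, as presented in \cite{AS26}; there it is applied to highest and
lowest weight vectors. Limits of rescaled operators, and the least rank of such
limits, are familiar from the theory of proximal semigroups over local fields
\cite{GM89}, \cite{AMS95}, \cite{BQ16}. Here we take limits of {\it pairs}
$(g,g^{-1})$ in the Zariski topology and minimize the sum of the two ranks.
Minimality by itself makes the ping-pong work, so there is no need to produce
an operator of rank one. We do not know of an earlier proof along these lines.

Section~\ref{laws} reduces Theorem~\ref{main} to a question about laws.
Theorem~\ref{LK} is proved in Section~\ref{key}, and Theorem~\ref{main} in
Section~\ref{end}.

\subsection{Conventions and notation}\label{conv}\

Varieties and algebraic groups are reduced and are identified with their sets
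of $k$-points; the topology is that of Zariski. A connected algebraic group is
an irreducible variety. A rational representation of $G$ is a homomorphism of
algebraic groups $G\to\GL(V)$ with $\dim V<\infty$.

Throughout, $n\geqslant 2$, and $f_1,\ldots,f_n$ are free generators of $F_n$.
We put
\[
I:=\{\pm1,\ldots,\pm n\},\qquad f_{-i}:=f_i^{-1}.
\]
Thus a reduced word is a product $f_{i_1}\cdots f_{i_\ell}$ with $i_s\in I$ and
$i_{s+1}\neq -i_s$ for all $s<\ell$. The group $F_n$ is torsion-free and has
trivial center. Conjugation by $f$ is denoted by $\inn_f$.

The meaning of $X\git R$ in Theorem~\ref{main} is the standard one. Every
algebraic group is quasi-projective \cite{Ba53}, and if a finite group acts on
a quasi-projective variety, then the set of orbits is a variety which is the
geometric, hence categorical, quotient \cite[Chap.\,III, Sect.\,12]{Se88}. So
condition (a) says that $\Aut(F_n)$ acts faithfully on the set $X/R$. We make
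no other use of these facts.

\subsection{Faithfulness of the action on the set of orbits: a group-theoretic
criterion}\label{laws}

\begin{proposition}\label{crit}
Let $G$ be any group and let $R$ be a finite subgroup of $\Aut(G)$. The group
$\Aut(F_n)$ acts faithfully on $X/R$ if and only if $G$ has no law.
\end{proposition}

\begin{proof}
If $w$ is a law of $G$, then, as noted in \cite{Po22}, the automorphism
$\inn_w\neq\id$ fixes every $x\in X$. So the action is not faithful.

Suppose that $G$ has no law. Let $N$ be the kernel of the action and let
$m=|R|$. Given $\sigma\in N$ and $x\in X$, we have $x\circ\sigma=\gamma\circ x$
for some $\gamma\in R$, whence $x\circ\sigma^m=\gamma^m\circ x=x$. Thus, for
every $f\in F_n$, the element $\sigma^m(f)f^{-1}$ is killed by all $x\in X$,
and so equals $e$. This shows that $\sigma^m=\id$ for all $\sigma\in N$.

Now take $\sigma\in N$, $f\in F_n$, and put $u=\sigma(f)f^{-1}$. As $N$ is
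normal, it contains
\[
\sigma\circ\inn_f\circ\sigma^{-1}\circ\inn_f^{-1}=\inn_u .
\]
Hence $\inn_{u^m}=\id$, so $u^m=e$, and so $u=e$. Therefore $\sigma=\id$.
\end{proof}

\subsection{Proof of Theorem \ref{LK}}\label{key}

Let $G$ be a connected algebraic group with a law
$w=f_{i_1}\cdots f_{i_\ell}$, written as a reduced word, and let $V$ be an
irreducible rational $G$-module of dimension $d$. We denote an element of $G$
and the corresponding operator in $E:=\End(V)$ by the same letter.

\smallskip
{\it Step $1$: limit pairs.}
Let $\Gamma$ be the closure of the image of the morphism
\[
G\to\mathbb P(E)\times\mathbb P(E),\quad g\mapsto\big([g],[g^{-1}]\big).
\]
It is an irreducible projective variety. We call a pair $(p,q)$ of nonzero
operators a {\it limit pair} if $([p],[q])\in\Gamma$. Three properties of the
pairs $(g,g^{-1})$ carry over to limit pairs:
\begin{enumerate}[\hskip 4mm\rm(i)]
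\item if $(p,q)$ is a limit pair, then so is $(q,p)$;
\item if $(p,q)$, $(p',q')$ are limit pairs with $pp'\neq0$ and $q'q\neq0$,
then $(pp',q'q)$ is a limit pair;
\item if $(p_1,p_{-1}),\ldots,(p_n,p_{-n})$ are limit pairs, then the operators
$p_{i_1}\cdots p_{i_\ell}$ and $p_{-i_\ell}\cdots p_{-i_1}$ are scalar
(possibly zero).
\end{enumerate}
Indeed, these conclusions are expressed by the vanishing of
\[
\varphi(q,p),\qquad\varphi(pp',q'q),\qquad
\lambda(p_{i_1}\cdots p_{i_\ell}),\qquad\lambda(p_{-i_\ell}\cdots p_{-i_1}),
\]
where $\varphi$ runs over the bihomogeneous equations of $\Gamma$, and
$\lambda$ over the linear forms on $E$ with $\lambda(\id_V)=0$. These
polynomials are homogeneous in each operator. They vanish when all the pairs
have the form $(g,g^{-1})$; for the last two this is because $w$ and $w^{-1}$
are laws. By density, they vanish on all limit pairs.

\smallskip
{\it Step $2$: minimal pairs in general position.}
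Choose a limit pair $(p,q)$ for which
\[
r:=\rk p+\rk q
\]
is least. Put $q_i=p$ for $i>0$ and $q_i=q$ for $i<0$. For a point
$(g_i)_{i\in I}$ of $G^{2n}$, put
\[
p_i:=g_i\,q_i\,g_{-i}^{-1},\qquad i\in I.
\]
By (i) and (ii), each $(p_i,p_{-i})$ is a limit pair, and
$\rk p_i+\rk p_{-i}=r$. We can choose the point $(g_i)_{i\in I}$ so that
\begin{equation}\label{nonzero}
p_ip_j\neq0\quad\text{whenever $j\neq-i$.}
\end{equation}
Indeed, for fixed $i,j$, this is the open condition
$q_i\,g_{-i}^{-1}g_j\,q_j\neq0$. Since $j\neq-i$, the element $g_{-i}^{-1}g_j$
takes all values in $G$. Since $V$ is irreducible, the subspaces $g(\im q_j)$,
$g\in G$, span $V$, and so do not all lie in $\ker q_i$. Thus each of our
finitely many conditions defines a nonempty open subset of the irreducible
variety $G^{2n}$, and they can be met simultaneously.

\smallskip
{\it Step $3$: ping-pong.}
Let $j\neq-i$. By \eqref{nonzero} and (ii), $(p_ip_j,\,p_{-j}p_{-i})$ is a
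limit pair. Hence
\[
r\leqslant\rk(p_ip_j)+\rk(p_{-j}p_{-i})\leqslant\rk p_j+\rk p_{-j}=r,
\]
which forces $\rk(p_ip_j)=\rk p_j$. In other words,
\[
\text{$p_i$ maps $\im p_j\setminus\{0\}$ into $\im p_i\setminus\{0\}$
whenever $j\neq-i$.}
\]
Applying this letter by letter, from right to left, to the reduced words $w$
and $w^{-1}$, we see that both products in (iii) are nonzero. Being scalar,
they are invertible. So $p_{i_1}$ and $p_{-i_1}$ are invertible, that is,
$r=2d$. By the minimality of $r$, {\it every} limit pair consists of invertible
operators.

\smallskip
{\it Step $4$: conclusion.}
Let $\lambda$ be a linear form on $E$ with $\lambda(\id_V)=0$. By Step 3,
\[
([a],[b])\mapsto\lambda(a)^d/\det a
\]
is a regular function on $\Gamma$. It is therefore constant, and it vanishes at
$([\id_V],[\id_V])$. Hence $\lambda(g)=0$ for all $g\in G$ and all such
$\lambda$. So $G$ acts by scalars, and $d=1$ because $V$ is irreducible.
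\hfill$\square$

\subsection{Proof of Theorem \ref{main}}\label{end}

To cover nonaffine groups, we use the following classical fact of Rosenlicht
\cite[Thm.\,13]{Ro56}, and recall its proof. (For an affine group, any faithful
rational representation will do.)

\begin{lemma}\label{jets}
Every connected algebraic group $H$ has a rational representation whose kernel
is central.
\end{lemma}

\begin{proof}
Conjugation makes $H$ act on its local ring $(\mathcal O,\mathfrak m)$ at $e$,
and so on each finite-dimensional space $\mathcal O/\mathfrak m^s$. These
representations are rational: for $\psi\in\mathcal O$, the function
$(h,y)\mapsto\psi(h^{-1}yh)$ is regular near $H\times\{e\}$, so its Taylor
coefficients in $y$ at $e$ are regular functions of $h$. Their kernels form a
descending chain of closed subsets of $H$, which stabilizes. Since
$\bigcap_s\mathfrak m^s=0$, an element $h$ of the smallest kernel acts
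trivially on $\mathcal O$, and hence on its field of fractions $k(H)$. Thus
$\inn_h=\id$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
By Proposition~\ref{crit}, we have to show that $G$ has a law if and only if
$G^0$ is solvable.

Suppose that $G^0$ is solvable, of derived length $t$, and let $c=[G:G^0]$.
Every $x\in X$ maps the subgroup $\Sigma=\langle f_1^c,f_2^c\rangle$ into
$G^0$, and so kills the $t$th derived subgroup of $\Sigma$. The latter is
nontrivial, since $\Sigma$ is free of rank two and thus maps onto the
nonsolvable symmetric group $S_5$. Hence $G$ has a law.

Conversely, a law of $G$ is a law of $G^0$. By Lemma~\ref{jets}, there is a
rational representation $\rho\colon G^0\to\GL(V)$ with central kernel. By
Theorem~\ref{LK}, all composition factors of $V$ are one-dimensional. So
$\rho(G^0)$ is triangular in a suitable basis, and therefore solvable. As
$\ker\rho$ is abelian, $G^0$ is solvable.
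\end{proof}

\subsection{Final remarks}\

(a) For $G=\SL_2$ acting on $k^2$, the curve $\mathrm{diag}(t,t^{-1})$ gives
the limit pair $p=\mathrm{diag}(1,0)$, $q=\mathrm{diag}(0,1)$. For operators of
rank one, it is plain that a product is nonzero as soon as the products of
adjacent factors are nonzero. Step 3 of Section~\ref{key} says that minimal
pairs have the same property, whatever their ranks.

\smallskip
(b) A law of a subgroup of $\GL(V)$ is also a law of its closure, and every
solvable group has a law. So the argument above also proves Platonov's theorem
and the Lie--Kolchin theorem. It does not prove that word maps are dominant;
that stronger assertion is not needed for Theorem~\ref{main}.

\begin{thebibliography}{AMS95}

\bibitem[AMS95]{AMS95} H. Abels, G. A. Margulis, G. A. Soifer, {\it Semigroups
containing proximal linear maps}, Israel J. Math. {\bf 91} (1995), 1--30.

\bibitem[AS26]{AS26} V. Alekseev, J. Schneider, {\it Images of word maps with
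constants on algebraic groups}, {\tt arXiv:2609.09058} (2026).

\bibitem[Ba53]{Ba53} I. Barsotti, {\it A note on abelian varieties}, Rend.
Circ. Mat. Palermo (2) {\bf 2} (1953), 236--257.

\bibitem[BQ16]{BQ16} Y. Benoist, J.-F. Quint, {\it Central limit theorem for
linear groups}, Ann. Probab. {\bf 44} (2016), 1308--1340.

\bibitem[Bo83]{Bo83} A. Borel, {\it On free subgroups of semi-simple groups},
Enseign. Math. (2) {\bf 29} (1983), 151--164.

\bibitem[GM89]{GM89} I. Ya. Gol'dsheid, G. A. Margulis, {\it Lyapunov indices
of a product of random matrices}, Russian Math. Surveys {\bf 44} (1989), no. 5,
11--71.

\bibitem[Pl67]{Pl67} V. P. Platonov, {\it Linear groups with identical
relations} (in Russian), Dokl. Akad. Nauk BSSR {\bf 11} (1967), 581--582.

\bibitem[Po22]{Po22} V. L. Popov, {\it Faithful actions of automorphism groups
of free groups on algebraic varieties}, {\tt arXiv:2207.08912} (2022).

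\bibitem[Ro56]{Ro56} M. Rosenlicht, {\it Some basic theorems on algebraic
groups}, Amer. J. Math. {\bf 78} (1956), 401--443.

\bibitem[Se88]{Se88} J.-P. Serre, {\it Algebraic Groups and Class Fields},
Graduate Texts in Mathematics, Vol. 117, Springer, New York, 1988.

\bibitem[Ti72]{Ti72} J. Tits, {\it Free subgroups in linear groups}, J. Algebra
{\bf 20} (1972), 250--270.

\bibitem[To85]{To85} G. M. Tomanov, {\it Generalized group identities in linear
groups}, Math. USSR-Sb. {\bf 51} (1985), no. 1, 33--46.

\bibitem[We73]{We73} B. A. F. Wehrfritz, {\it Infinite Linear Groups},
Springer, Berlin, 1973.

\bibitem[Wr09]{Wr09} A. Wright, {\it The Tits alternative: an elementary
exposition}, {\tt arXiv:0910.1807} (2009).

\end{thebibliography}
\end{document}
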